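\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\kk}{\Bbbk}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Hycomm}{\mathsf{Hycomm}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hW}{\widehat{W}}

\title{Hypercommutative operad and free BV algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khoroshkin, Markarian and Shadrin found a sum over trees that defines a
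quasi-isomorphism from the hypercommutative operad to the homotopy quotient
$\BV/\Delta$ of the Batalin--Vilkovisky operad. We give a short direct proof of
their theorem.

The sum over trees solves a single equation, and differentiation of this equation
shows that it defines a morphism of dg operads. To see that the morphism is a
quasi-isomorphism, we replace a free $\BV/\Delta$-algebra by an explicit subcomplex
built from the powers of the algebra, and argue by induction. The only outside
inputs are the description of free $\BV$-algebras and the homology of free Lie
algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The aim of this paper is an elementary proof of the theorem of Khoroshkin, Markarian
and Shadrin~\cite{KMS} on Batalin--Vilkovisky algebras with a trivialized
$\BV$-operator. The theorem compares two operads. The first one, $\Hycomm$, is formed
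by the homology of the moduli spaces $\oM_{0,n+1}$ of stable rational curves. The
second one, $\BV/\Delta$, governs dg $\BV$-algebras equipped with a series of
operators $\Phi(z)=1+\Phi_1z+\Phi_2z^2+\dots$ that conjugates $\partial+z\Delta$ to
the differential $\partial$. The theorem says that a certain sum over Givental graphs
defines a quasi-isomorphism $\theta\colon\Hycomm\to\BV/\Delta$.

The link between these structures goes back to Barannikov and Kontsevich~\cite{BK},
and its operadic form has been established several times. Drummond-Cole and
Vallette~\cite{DV} derive it from the minimal model of $\BV$; see also~\cite{DSV}.
Topological versions are proved in~\cite{Dru,OV}. Both proofs in~\cite{KMS} rest on a
chain of resolutions, which uses the Koszul property of the Gerstenhaber operad and
the Koszul duality between $\Hycomm$ and the gravity operad. Dotsenko, Shadrin and
Tamaroff~\cite{DST} give a purely algebraic proof, valid for operators of any order,
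by means of Gr\"obner bases, inhomogeneous Koszul duality and the Givental action.
Dotsenko, Hoefel, Shadrin and Solomadin~\cite{DHSS} treat points in $\mathbb{C}^d$.
They combine a Givental-type action and a study of leading terms with a geometric
comparison of the underlying complexes.

We work inside the free $\BV/\Delta$-algebra $W$ on a vector space $V$, and need no
resolutions of operads, no Gr\"obner bases and no geometry. Let $W^k$ be the span of
all products of $k$ elements of $W$. The main observation is that the inclusion
\begin{equation}\label{eq:intro}
V\oplus W^2\oplus\Phi_1W^3\oplus\Phi_2W^4\oplus\cdots\ \subset\ W
\end{equation}
is a quasi-isomorphism. Indeed, the quotient is visibly a double complex, and its rows
are exact because a free Lie algebra has no higher homology
({\bf Proposition~\ref{prop:small}}). Apart from $V$, the left hand side involves only
products, so its cohomology is known by induction on the arity. The summand
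$\Phi_jW^{j+2}$ is accounted for by the generator of $\Hycomm$ of arity $j+2$.

It remains to know that $\theta$ is a morphism. For this we show that the generating
function of the sums over trees is the residue of the series
$J=\Phi(z)\,z(e^{x/z}-1)$, where $x$ is chosen so that the regular part of $J$ is a
given constant. The required identities then follow by differentiation.

The idea of this second part is not new. It is Barannikov's construction of flat
coordinates from a semi-infinite variation of Hodge structures~\cite{Bar}, see
also~\cite{LLS}. The passage from graphs to $J$ is an instance of Givental's
description of his group action by means of a cone~\cite{Giv}, see~\cite{ABLR} for the
case without a pairing. We give the short computations in full. In the first part,
leading terms of $\theta$ are used in the same spirit as in~\cite{DHSS}, and the
spanning set of $\Hycomm$ that appears is indexed like Yuzvinsky's basis~\cite{Yuz}.
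The exponents in~\eqref{eq:intro} were suggested by Kravchenko's homotopy
$\BV$-algebras~\cite{Kra}, in which the $j$-th operator has order $j+1$; their operad
is compared with $\BV$ in~\cite[Appendix~C]{CMW}. We have not found the
quasi-isomorphism~\eqref{eq:intro} in the literature.

\subsection{Outline of the paper}
Section~\ref{sec:formula} contains the formula for $\theta$ and the theorem. In
Section~\ref{sec:free} we fix notation for free algebras and state the two classical
facts that we use. In Section~\ref{sec:generating} we prove that $\theta$ is a
morphism of dg operads. Section~\ref{sec:small}, which is independent of
Section~\ref{sec:generating}, deals with the inclusion~\eqref{eq:intro}. The induction
that finishes the proof is in Section~\ref{sec:comparison}.

\section{The formula and the theorem}\label{sec:formula}

In this section we define the two operads and the map between them,
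following~\cite{KMS}. The ground field $\kk$ has characteristic zero, differentials
have degree $+1$, and algebras have no unit.

\subsection{Presentations of the operads}
The operad $\Hycomm$ has zero differential. It is generated by symmetric operations
$\mm_n$ of arity $n\ge2$ and degree $4-2n$, with the relations
\begin{equation}\label{eq:hycomm}
\sum_{I\sqcup I'=\{1,\dots,j\}}\mm_{|I'|+2}\bigl(\mm_{|I|+2}(a,b,v_I),c,v_{I'}\bigr)
=\sum_{I\sqcup I'=\{1,\dots,j\}}\mm_{|I'|+2}\bigl(a,\mm_{|I|+2}(b,c,v_I),v_{I'}\bigr)
\end{equation}
for $j\ge0$. Here $v_I$ is the list of the $v_i$ with $i\in I$, and the identity is
written for even arguments. As in~\cite{KMS}, we work with this presentation. Its
identification with the homology of the spaces $\oM_{0,n+1}$ can be found
in~\cite{Get95}.

The operad $\BV$ is generated by a commutative associative product of degree $0$ and
an operator $\Delta$ of degree $-1$, of order at most two, with $\Delta^2=0$. To
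obtain $\BV/\Delta$, adjoin freely unary operations $\phi_j$ of degree $-2j$,
$j\ge1$. For a formal variable $z$ of degree $2$, put
\[
\Phi(z)=\exp\Bigl(\sum_{j\ge1}\phi_jz^j\Bigr)=\sum_{j\ge0}\Phi_jz^j .
\]
The substitution is triangular, so $\Phi_1,\Phi_2,\dots$ may serve as the free
generators instead of the $\phi_j$. The differential $\partial$ vanishes on $\BV$ and
is given by $\partial(\Phi_j)=\Phi_{j-1}\Delta$. In other words, the differential of a
$\BV/\Delta$-algebra, also denoted by $\partial$, is a derivation of the product,
anticommutes with $\Delta$, and satisfies
\begin{equation}\label{eq:conj}
\partial\circ\Phi(z)=\Phi(z)\circ(\partial+z\Delta).
\end{equation}

\subsection{The sum over trees}
For $k\ge2$ put
\[
\langle d_0,\dots,d_k\rangle=\frac{(k-2)!}{d_0!\cdots d_k!}
\quad\text{if all } d_i\ge0 \text{ and } d_0+\dots+d_k=k-2,
\]
and $\langle d_0,\dots,d_k\rangle=0$ otherwise.

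Take a rooted tree with leaves labelled by $1,\dots,n$, all of whose vertices have at
least two inputs. Give each input and each output of each vertex its own variable
$\psi$, and decorate the tree as follows:
\begin{itemize}
\item a vertex carries the product of its inputs;
\item a leaf carries $\Phi(-\psi)^{-1}$, and the root carries $\Phi(\psi)$;
\item an internal edge that leads from an output with variable $\psi'$ to an input
with variable $\psi''$ carries
\[
\E(\psi'',\psi')=\frac{1-\Phi(-\psi'')^{-1}\Phi(\psi')}{\psi'+\psi''}
=\sum_{d\ge0}\E_d(\psi'')\,(\psi')^d .
\]
\end{itemize}
Compose these operations and expand in all the variables. At each vertex replace the
monomial $\psi_0^{d_0}\cdots\psi_k^{d_k}$, where $\psi_0$ belongs to the output, by
$\langle d_0,\dots,d_k\rangle$. The sum of the results over all trees is a symmetric
operation $\theta_n\in\BV/\Delta(n)$.

The sum is finite. In a nonzero term a vertex with $k$ inputs accounts for degree
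$-2(k-2)$, and each internal edge accounts for a further $-2$. Hence
$\deg\theta_n=4-2n$.

\begin{example}
We have $\theta_2(a,b)=ab$ and
\[
\theta_3(a,b,c)=\phi_1(abc)+\phi_1(a)bc+a\phi_1(b)c+ab\phi_1(c)
-\phi_1(ab)c-\phi_1(ac)b-a\phi_1(bc).
\]
The equality $\partial\theta_3=0$ says that $\Delta$ has order at most two.
\end{example}

\begin{theorem}[{\cite[Theorem~1.3]{KMS}}]\label{thm:main}
The assignment $\mm_n\mapsto\theta_n$ defines a morphism of dg operads
$\theta\colon\Hycomm\to\BV/\Delta$, and this morphism is a quasi-isomorphism.
\end{theorem}

The first assertion is Proposition~\ref{prop:morphism}. The second one is proved in
Section~\ref{sec:induction}.

\section{Free algebras: definitions and notation}\label{sec:free}

In this section we describe the algebras in which all computations take place. For a
commutative algebra $A$, we write $A^k$ for the span of products of $k$ elements. The
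symbol $S^k$ denotes the graded symmetric power, and
$S^{\ge k}=\bigoplus_{l\ge k}S^l$.

\subsection{Free $\BV$-algebras}
In any $\BV$-algebra the operation
\[
[a,b]=\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)
\]
has degree $-1$ and becomes a Lie bracket after a shift of degrees. Below, Lie
algebras are understood in this shifted sense. With Koszul signs, we have
\begin{equation}\label{eq:second}
\Delta(a_1\cdots a_k)=\sum_i\pm\,\Delta(a_i)\prod_{l\ne i}a_l
+\sum_{i<i'}\pm\,[a_i,a_{i'}]\prod_{l\ne i,i'}a_l .
\end{equation}
In particular, $\Delta(A^{k+1})\subset A^k$ for every $\BV$-algebra $A$.

\begin{statement}[\cite{Get94}, see also {\cite[Section~13.7]{LV}}]\label{st:free}
The free $\BV$-algebra on a graded vector space $U$ is, as a commutative algebra,
$\BV(U)=S^{\ge1}\g$. Here $\g$ is the free Lie algebra on $U\oplus\Delta U$, and
$\Delta U$ is a shifted copy of $U$. The operator $\Delta$ preserves $\g$.
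\end{statement}

On $\BV(U)$ the two sums in~\eqref{eq:second}, with $a_i\in\g$, give a decomposition
$\Delta=\Delta'+\Delta''$. The operator $\Delta'$ preserves each $S^k\g$, and
$\Delta''\colon S^k\g\to S^{k-1}\g$ is the Chevalley--Eilenberg differential.

\begin{statement}[{\cite[Corollary~7.2.5 and Section~7.7]{Wei}}]\label{st:lie}
Let $\g$ be the free Lie algebra on $X$. Then the inclusion of $X$, with zero
differential, into the Chevalley--Eilenberg complex $S^{\ge1}\g$ is a
quasi-isomorphism.
\end{statement}

The reference treats ungraded spaces. In characteristic zero the multilinear part of
that statement implies it for all graded $X$.

\subsection{Free $\BV/\Delta$-algebras}
Let $V$ be a finite-dimensional vector space of degree $0$, and let $W$ be the free
$\BV/\Delta$-algebra on $V$, with $\partial V=0$. It lives in non-positive degrees. It
is also graded by \emph{weight}, that is, by the number of letters from $V$; we write
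$W=\bigoplus_{n\ge1}W_n$. If $v_1,\dots,v_n$ is a basis of $V$, then the complex
$\BV/\Delta(n)$ is the direct summand of $W$ that is linear in each $v_i$. So it is
enough to work in $W$, for all $V$.

\begin{lemma}\label{lem:free}
The operators $\Phi_j$ on $W$ are injective, the sum
$U=V\oplus\bigoplus_{j\ge1}\Phi_jW$ is direct, and $W$ is the free $\BV$-algebra on
$U$ if the differential is ignored.
\end{lemma}

\begin{proof}
Without the differential, a $\BV/\Delta$-algebra is a $\BV$-algebra with arbitrary
operators $\Phi_j$ of degree $-2j$. Put $U_0=V$ and
$U_{r+1}=V\oplus\bigoplus_{j\ge1}\Phi_j\BV(U_r)$, where for the moment $\Phi_j$ only
marks a shifted copy. The $U_r$ form an increasing sequence, and their union satisfies
$U=V\oplus\bigoplus_{j\ge1}\Phi_j\BV(U)$. This equips $\BV(U)$ with operators
$\Phi_j$. By induction on $r$, a linear map from $V$ to a $\BV/\Delta$-algebra has a
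unique extension to a homomorphism on $\BV(U)$. Hence $\BV(U)=W$.
\end{proof}

\section{The generating function}\label{sec:generating}

In this section we replace the sum over trees by one equation and deduce that $\theta$
is a morphism.

We complete with respect to the weight:
\[
\hW=\prod_nW_n,\qquad \hW[[z]]=\prod_nW_n[[z]],\qquad \hW((z))=\prod_nW_n((z)).
\]
For $f\in\hW((z))$, let $f_+$ and $f_-$ be the parts with non-negative and with
negative powers of $z$. A series is \emph{even} if all its coefficients lie in even
degrees. For an even $x\in\hW[[z]]$ put
\[
C=z\,(e^{x/z}-1),\qquad J=\Phi(z)\,C .
\]
A product $e^{x/z}\xi$ means $\xi+(e^{x/z}-1)\xi$.

\subsection{One vertex}
For an even series $y(\psi)=\sum_{e\ge0}y_e\psi^e$, the contribution of a vertex with
$y$ at all inputs and $\psi^d$ at the output is
\[
c_d(y)=\sum_{k\ge2}\frac1{k!}\sum_{d_1,\dots,d_k}
\langle d,d_1,\dots,d_k\rangle\,y_{d_1}\cdots y_{d_k}.
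\]
Note that $c_{-1}=0$.

\begin{lemma}\label{lem:vertex}
Define $y$ by $C_+=y(-z)$. Then $C_-=\sum_{d\ge0}c_d(y)\,z^{-d-1}$.
\end{lemma}

\begin{proof}
Pascal's rule gives
$\langle d_0,\dots,d_k,0\rangle=\sum_i\langle d_0,\dots,d_i-1,\dots,d_k\rangle$ for
$k\ge2$. Together with $\langle0,0,0\rangle=1$, this is the string equation
\begin{equation}\label{eq:string}
\frac{\partial c_d}{\partial y_0}-\sum_{e\ge0}y_{e+1}\frac{\partial c_d}{\partial y_e}
=\delta_{d,0}\,y_0+c_{d-1},\qquad d\ge0 .
\end{equation}
Let $u$ be the constant term of $x$ in $z$. Replace $x$ by $x+(s-1)u$, so that
everything becomes polynomial in $s$ in each weight, and denote $d/ds$ by a dot. Write
$C=\sum_iC_iz^i$. From $\dot C=u+uC/z$ we get
\[
\dot y_e=\delta_{e,0}\,u-u\,y_{e+1}\quad(e\ge0),\qquad
\dot C_{-1}=u\,y_0,\qquad \dot C_{-d-1}=u\,C_{-d}\quad(d\ge1).
\]
The first formula and~\eqref{eq:string} give $\dot c_0=uy_0$ and $\dot c_d=uc_{d-1}$
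for $d\ge1$. So $c_d$ and $C_{-d-1}$ obey the same recursion.

At $s=0$ the series $C$ lies in $z\hW[[z]]$. Thus $C_{-d-1}=0$ and $y_0=0$ there. Also
$c_d=0$ there, since $d_1+\dots+d_k\le k-2$ forces a factor $y_0$ in each term. By
induction on $d$, we have $c_d=C_{-d-1}$ for all $s$, in particular for $s=1$.
\end{proof}

\subsection{All trees}
For an even $t\in\hW$ consider the equation
\begin{equation}\label{eq:main}
J_+=t .
\end{equation}
Since $J_+=\Phi(z)x+(\text{terms at least quadratic in }x)$, it has a unique even
solution $x=x(t)$, which is found by iteration. This solution is a formal power series
in $t$ with linear term $\Phi(z)^{-1}t$. From now on $x$, $C$ and $J$ refer to it. Put
\[
F(t)=\sum_{n\ge2}\frac1{n!}\,\theta_n(t,\dots,t).
\]

\begin{proposition}\label{prop:trees}
We have $J=t+F(t)\,z^{-1}+O(z^{-2})$.
\end{proposition}

\begin{proof}
An input of a vertex is occupied either by a leaf, or by an internal edge with another
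tree above it. Hence the generating function of everything that can occupy an input
satisfies
\begin{equation}\label{eq:recursion}
y(\psi)=\Phi(-\psi)^{-1}t+\sum_{d\ge0}\E_d(\psi)\,c_d(y),
\end{equation}
and $F(t)=\sum_d\Phi_d\,c_d(y)$. Equation~\eqref{eq:recursion} determines $y$, by
induction on the weight. Now
\[
\Phi(z)\,\E(-z,w)=-\frac{\Phi(w)-\Phi(z)}{w-z}
=-\sum_{i,d\ge0}\Phi_{i+d+1}\,z^iw^d,
\]
so $\Phi(z)\E_d(-z)=-\bigl(\Phi(z)z^{-d-1}\bigr)_+$. After we put $\psi=-z$ and apply
$\Phi(z)$, Equation~\eqref{eq:recursion} becomes
\[
\Bigl(\Phi(z)\Bigl(y(-z)+\sum_{d\ge0}c_d(y)\,z^{-d-1}\Bigr)\Bigr)_+=t .
\]
By Lemma~\ref{lem:vertex} and Equation~\eqref{eq:main}, the series $y$ defined by
$C_+=y(-z)$ is a solution. For this $y$ the coefficient of $z^{-1}$ in $J=\Phi(z)C$ is
$\sum_d\Phi_d\,c_d(y)=F(t)$.
\end{proof}

\subsection{The morphism}

\begin{proposition}\label{prop:morphism}
The operations $\theta_n$ are closed and satisfy the relations~\eqref{eq:hycomm}.
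\end{proposition}

\begin{proof}
Fix $t\in V$ and consider the linear map
\[
L\colon\hW[[z]]\to\hW[[z]],\qquad L(\xi)=\bigl(\Phi(z)\,e^{x/z}\xi\bigr)_+ .
\]
It differs from the invertible operator $\Phi(z)$ by terms that raise the weight, so
it is injective.

By Equations~\eqref{eq:conj} and~\eqref{eq:second},
\[
\partial J=\Phi(z)(\partial+z\Delta)C=\Phi(z)\,e^{x/z}\xi,\qquad
\xi=\partial x+z\Delta x+\tfrac12[x,x]\in\hW[[z]].
\]
Thus $L(\xi)=\partial J_+=\partial t=0$, whence $\xi=0$ and $\partial J=0$. By
Proposition~\ref{prop:trees}, $\partial F(t)=0$. Taking $t=v_1+\dots+v_n$ and the
multilinear part, we get $\partial\theta_n=0$.

For an even $a\in\hW$, let $D_a$ be the derivative with respect to $t$ in the constant
direction $a$. For even $a$ and $b$ put
\[
a*b=D_aD_bF=\sum_{j\ge0}\frac1{j!}\,\theta_{j+2}(a,b,t,\dots,t).
\]
We have
\[
D_aJ=\Phi(z)\,e^{x/z}D_ax,\qquad
zD_aD_bJ=\Phi(z)\,e^{x/z}\bigl(D_ax\cdot D_bx+zD_aD_bx\bigr).
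\]
Take the non-negative parts and use Proposition~\ref{prop:trees}. This gives
\[
L(D_ax)=a,\qquad L\bigl(D_ax\cdot D_bx+zD_aD_bx\bigr)=a*b .
\]
Since $L$ is injective, $D_{a*b}\,x=D_ax\cdot D_bx+zD_aD_bx$. Therefore the linear map
$\kappa(a)=(D_ax)|_{z=0}$ satisfies $\kappa(a*b)=\kappa(a)\kappa(b)$. It is injective,
being the identity plus terms that raise the weight. So $*$ is associative.

Finally, let $a,b,c,v_1,\dots,v_j$ be a basis of $V$ and let $t=v_1+\dots+v_j$. The
multilinear part of $(a*b)*c=a*(b*c)$ is the relation~\eqref{eq:hycomm} for the
$\theta_n$.
\end{proof}

\section{A quasi-isomorphic subcomplex}\label{sec:small}

In this section we prove that the inclusion~\eqref{eq:intro} is a quasi-isomorphism.

\subsection{An exact sequence}

\begin{lemma}\label{lem:exact}
Let $A=\BV(U)$ be a free $\BV$-algebra. Then $A=U\oplus(A^2+\Delta A)$, and the
following sequence is exact:
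\begin{equation}\label{eq:exact}
\cdots\xrightarrow{\ \Delta\ }A/A^5\xrightarrow{\ \Delta\ }A/A^4
\xrightarrow{\ \Delta\ }A/A^3\xrightarrow{\ \Delta\ }(A^2+\Delta A)/A^2
\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the complex $K$ with terms $K_j=A/A^{j+2}$, $j\ge0$, and differential
$\Delta\colon K_j\to K_{j-1}$. Both claims together say that its homology is $U$,
placed in $K_0$.

By Statement~\ref{st:free}, $K_j=\bigoplus_{k=1}^{j+1}S^k\g$. Give the summand
$S^k\g\subset K_j$ the index $i=j+1-k\ge0$. Then $\Delta''$ preserves the index and
$\Delta'$ lowers it by one, so the index defines a filtration of $K$, finite on each
$K_j$. The summands of a given index $i$ form a complete copy of the
Chevalley--Eilenberg complex $(S^{\ge1}\g,\Delta'')$. By Statement~\ref{st:lie}, the
inclusion into $K$ of the subcomplex
\[
\cdots\xrightarrow{\ \Delta\ }U\oplus\Delta U\xrightarrow{\ \Delta\ }U\oplus\Delta U
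\xrightarrow{\ \Delta\ }U\oplus\Delta U
\]
is a quasi-isomorphism on the associated graded complexes, and hence is a
quasi-isomorphism. The homology of this subcomplex is $U$ in the last term.
\end{proof}

\subsection{The subcomplex}
By Lemmas~\ref{lem:free} and~\ref{lem:exact},
\begin{equation}\label{eq:decomposition}
W=V\oplus(W^2+\Delta W)\oplus\bigoplus_{j\ge1}\Phi_jW .
\end{equation}
Recall that $\Phi_0=1$, and put
\[
M_j=V\oplus\bigoplus_{i=0}^{j}\Phi_iW^{i+2}\quad(j\ge-1),\qquad M=\bigcup_jM_j .
\]
The differential $\partial$ preserves each $W^k$ and $\Delta W$, and
\begin{equation}\label{eq:dPhi}
\partial(\Phi_jw)=\Phi_j\,\partial w+\Phi_{j-1}\Delta w\qquad(j\ge1).
\end{equation}
Since $\Delta(W^{j+2})\subset W^{j+1}$, each $M_j$ is a subcomplex. Moreover, $\Phi_j$
identifies the complex $(W^{j+2},\partial)$ with $M_j/M_{j-1}$, up to a shift.

\begin{proposition}\label{prop:small}
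The inclusion $M\subset W$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
By~\eqref{eq:decomposition},
\[
W/M=(W^2+\Delta W)/W^2\ \oplus\ \bigoplus_{j\ge1}\Phi_j\bigl(W/W^{j+2}\bigr).
\]
By~\eqref{eq:dPhi}, this is the total complex of a double complex. Its vertical
differential is $\partial$, and its horizontal differential is that of the
sequence~\eqref{eq:exact} for $A=W$. The rows are exact by Lemmas~\ref{lem:free}
and~\ref{lem:exact}. The $j$-th column lies in degrees at most $-2j$, so each degree
meets only finitely many columns. Hence $W/M$ is acyclic.
\end{proof}

The operations $\theta_n$ are adapted to the filtration of $M$.

\begin{lemma}\label{lem:leading}
For $j\ge0$ and $w_1,\dots,w_{j+2}\in W$ we have
\[
\theta_{j+2}(w_1,\dots,w_{j+2})\in\Phi_j(w_1\cdots w_{j+2})+M_{j-1}.
\]
\end{lemma}

\begin{proof}
If the root vertex of a tree has $k$ inputs, then the terms of this tree lie in the
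spaces $\Phi_dW^k$ with $d\le k-2$, hence in $M_d$. Since $k\le j+2$, we have
$d\le j$. Equality occurs only for the tree with one vertex and the monomial
$\psi_0^j$, and $\langle j,0,\dots,0\rangle=1$.
\end{proof}

\section{Comparison with $\Hycomm$}\label{sec:comparison}

In this section we complete the proof of Theorem~\ref{thm:main}. Let $H$ be the free
$\Hycomm$-algebra on $V$. It is graded by weight, lives in even degrees, and is a
commutative associative algebra with respect to $\mm_2$. By
Proposition~\ref{prop:morphism} we have a chain map $\theta\colon H\to W$ that
respects the products.

\subsection{A spanning set}
Choose a complement $Y$ of $H^2$ in $H$, graded by weight and by degree, and an
ordered homogeneous basis of $Y$. By induction on the weight, $H$ is spanned by
monomials in this basis. Let $e_j$ be a symbol of degree $-2j$ and weight $0$. Define
\[
P=V\oplus\bigoplus_{j\ge0}e_j\,S^{\ge j+2}Y,\qquad \sigma\colon P\to H,
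\]
where $\sigma$ is the identity on $V$ and, for basis elements $h_1\le\dots\le h_k$,
\[
\sigma(e_j\,h_1\cdots h_k)=\mm_{j+2}(h_1,\dots,h_{j+1},\,h_{j+2}\cdots h_k).
\]

\begin{lemma}\label{lem:span}
The map $\sigma$ is surjective.
\end{lemma}

\begin{proof}
Let $G_j$ be the span of all values of $\mm_2,\dots,\mm_{j+2}$ on $H$, with
$G_{-1}=0$. Then $H=V+\bigcup_jG_j$, so it suffices to show that
$G_j\subset\operatorname{Im}\sigma+G_{j-1}$. In~\eqref{eq:hycomm} all terms with
$I\ne\varnothing$ lie in $G_{j-1}$. Hence, for arbitrary arguments in $H$,
\[
\mm_{j+2}(ab,c,v_1,\dots,v_j)\equiv\mm_{j+2}(a,bc,v_1,\dots,v_j)\pmod{G_{j-1}} .
\]
As $\mm_{j+2}$ is symmetric, we may move a factor from an argument that has at least
two factors to any other argument.

Now evaluate $\mm_{j+2}$ on monomials, and let $h_1\le\dots\le h_k$ be the list of all
their factors. Move factors out of the argument containing $h_1$ until $h_1$ is alone.
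Do the same for $h_2,\dots,h_{j+1}$ in turn, leaving the arguments already treated
untouched. This is possible because there are $j+2$ arguments. The result is
$\sigma(e_j\,h_1\cdots h_k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:induction}
We show by induction on $n\ge1$ that both maps
\[
H\to W\qquad\text{and}\qquad Y\cong H/H^2\to W/W^2
\]
induced by $\theta$ are quasi-isomorphisms in weight $n$. Suppose that this holds in
all weights less than $n$.

\smallskip
\emph{Step 1. For $k\ge2$ the map $S^{\ge k}Y\to W^k$,
$h_1\cdots h_l\mapsto\theta(h_1)\cdots\theta(h_l)$, is a quasi-isomorphism in
weight~$n$.}
By Lemma~\ref{lem:free} and Statement~\ref{st:free}, $W$ is free as a commutative
algebra. So multiplication gives isomorphisms of complexes
$S^l(W/W^2)\cong W^l/W^{l+1}$. For $l\ge2$ the weight $n$ part of $S^l$ involves only
weights less than $n$. By the induction hypothesis and the K\"unneth formula,
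$S^lY\to W^l/W^{l+1}$ is a quasi-isomorphism in weight $n$. The claim follows, because
the filtration by powers is finite in each weight.

\smallskip
\emph{Step 2. The map $\theta\sigma\colon P\to W$ is a quasi-isomorphism in
weight~$n$.}
Here $P$ has zero differential. Filter it by the subspaces
$P_j=V\oplus\bigoplus_{i\le j}e_iS^{\ge i+2}Y$, $j\ge-1$. By Lemma~\ref{lem:leading},
$\theta\sigma$ sends $P_j$ to $M_j$. It is the identity on $P_{-1}=V=M_{-1}$, and the
induced map $P_j/P_{j-1}\to M_j/M_{j-1}$ is the map $S^{\ge j+2}Y\to W^{j+2}$ of
Step~1. Both filtrations are finite in weight $n$, so $P\to M$ is a quasi-isomorphism
in this weight. Now apply Proposition~\ref{prop:small}.

\smallskip
\emph{Step 3. Conclusion.}
In weight $n$, the composite of $\sigma\colon P\to H$ with the map from $H$ to the
cohomology of $W$ is bijective by Step~2. Since $\sigma$ is surjective by
Lemma~\ref{lem:span}, both maps are bijective. So $H\to W$ is a quasi-isomorphism in
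weight $n$. The same argument applies to the surjection $S^{\ge2}Y\to H^2$, with
Step~1 in place of Step~2, and shows that $H^2\to W^2$ is a quasi-isomorphism in
weight $n$. By the five lemma, so is $H/H^2\to W/W^2$. This completes the induction.

\smallskip
For $\dim V=n$, the map $\Hycomm(n)\to\BV/\Delta(n)$ is the multilinear direct summand
of $H\to W$. Hence it is a quasi-isomorphism, and the theorem is proved.\qed

\subsection{Consequences}
The description of the image of $\theta$ given in~\cite{KMS} follows at once.

\begin{corollary}
The morphism $\theta$ identifies $\Hycomm$ with the operad of all closed elements in
the suboperad of $\BV/\Delta$ generated by the product and the $\phi_j$.
\end{corollary}

\begin{proof}
Grade $\BV/\Delta$ by the number of occurrences of $\Delta$. The differential raises
this number by one. The suboperad in question is the component without $\Delta$, so it
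contains the image of $\theta$ and no nonzero exact elements. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Step~3 also shows that $\sigma$ and $S^{\ge2}Y\to H^2$ are bijective, so that
\[
Y\cong V\oplus\bigoplus_{j\ge1}e_j\,S^{\ge j+2}Y .
\]
Iterating, we see that the graded dimension of $\Hycomm(n)$ counts rooted trees with
$n$ labelled leaves in which a vertex with $k$ inputs carries a symbol $e_j$,
$0\le j\le k-2$, and $e_0$ is allowed only at the root. This is the indexing set of
Yuzvinsky's basis~\cite{Yuz}. For $n=3,4,5$ it gives the Betti numbers $(1,1)$,
$(1,5,1)$ and $(1,16,16,1)$ of $\oM_{0,n+1}$.
\end{remark}

\end{document}
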